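# The Maximum Deployment Gain of Cellular Networks: Tiers, Power Range and the Limits of the Hexagonal Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hexagonal grid is widely used as the upper benchmark for downlink coverage, and independent Poisson tiers are known to leave the signal-to-interference ratio (SIR) unchanged. How much the best heterogeneous layout can gain over a Poisson network has remained open. This paper determines the gain up to a constant factor at every SIR threshold. With path loss exponent $\alpha>2$ and Rayleigh fading, the maximum over all stationary layouts is $\Theta(n^{\alpha/2})$ for $n$ tiers, and $\Theta((1+\ln\Delta)^{\alpha/2})$ when the transmit powers span a ratio $\Delta$. In the high spectral efficiency regime, the optimum for $n$ tiers is exactly $n^{\alpha/2}$ times the optimum for one. We also show that the hexagonal grid can fail to be optimal with equal powers: under heavy blockage and for $\alpha>4$, a clustered layout beats it at high thresholds.

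## I. Introduction

### A. Motivation and Main Contributions

The Poisson point process (PPP) is the standard reference model for base station (BS) locations [1], [2]. Any other layout is rated by its *deployment gain*, the factor by which the SIR threshold can be raised at equal coverage [3], [4]. For $\alpha=4$ the triangular lattice (hexagonal cells) gains about 3.4 dB. This is stated without proof to be the maximum achievable [3], and the maximum for any layout [5].

Those statements concern equal powers and no shadowing, whereas deployed networks have several tiers and are shadowed. For independent Poisson tiers, the SIR distribution does not depend on the number of tiers, their densities or their powers [6], [7]. It is natural to expect that a ceiling of a few dB persists. This paper asks how large the deployment gain can be when positions and powers are both free, and whether the grid remains optimal under shadowing.

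We use the path loss process of Zhang and Haenggi [1]. They order the BSs by path loss and express coverage through path loss *ratios*, which depend on neither density nor power. They then reduce outage by selecting among several branches. Their branches are resource blocks, which share one geometry. Here *spatial scales* play a similar role. Since ratios do not see scale, a miniature network placed in the outage region of a larger one gives the users there a second chance, with an independent geometry and on the same resource block.

The contributions are as follows.

- The maximum gain is $\Theta(n^{\alpha/2})$ for $n$ tiers and $\Theta((1+\ln\Delta)^{\alpha/2})$ for power range $\Delta$, uniformly in the threshold (Theorem 3). In particular it is unbounded.
- As the threshold grows, the best coverage with $n$ tiers is asymptotic to $n$ times the best coverage with one (Proposition 2).
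- Two tiers beat the grid at every threshold (Corollary 1). For $\alpha=4$, three Poisson tiers with holes gain more than 4 dB at low thresholds (Section VII).
- With equal powers, the grid is not optimal for all shadowing laws (Theorem 4).

We do not decide whether the grid is optimal with equal powers and no shadowing.

### B. Deployment Gain, Tiers and Related Works

The gain was linked to the mean interference-to-signal ratio in [3]. Its limits at low and high thresholds were studied for general single-tier processes in [4], [8]. Non-Poisson tiers were treated approximately in [9], and inter-tier repulsion was modeled by the Poisson hole process in [10]. These works evaluate given models. We know of no earlier result that optimizes over all heterogeneous layouts or shows that the gain is unbounded.

Several of our ingredients have precedents. Removing small cells near macro BSs is the idea behind the hole model [10]. Geometrically spaced powers, and a logarithmic dependence on the power range, appear in worst-case link scheduling [11], [12], where the objective is the number of simultaneous links. The recursion of Section IV is the optimal stopping recursion of Cayley and Moser [13]. Strong shadowing is known to make a lattice look Poisson [14], and clustering is known to help in some ad hoc models [15].

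### C. Paper Organization

Section II presents the model, and Section III bounds the gain of every layout. Section IV develops selection across tiers and its two asymptotic regimes. Section V proves the scaling law. Section VI treats equal powers with shadowing, Section VII gives numerical values, and Section VIII concludes.

## II. System Model, the Path Loss Process and the Deployment Gain

### A. System Model

Let $\delta=2/\alpha$ and $\operatorname{sinc}\delta=\sin(\pi\delta)/(\pi\delta)$. The open disk of radius $r$ about $x$ is $b(x,r)$. The constants $c,C$, and those implied by $\lesssim$, $\asymp$, $\Theta$ and $O$, are positive and depend only on $\alpha$ unless stated otherwise.

**Definition 1 (Layout).** A *layout* is a stationary marked point process $\Phi=\{(x,P_x)\}$ on $\mathbb R^2$ that is simple, almost surely nonempty and of finite intensity, with powers $P_x$ in a fixed interval $[P_{\min},P_{\max}]\subset(0,\infty)$. It has *range $\Delta$* if $P_{\max}/P_{\min}\le\Delta$. It has *$n$ tiers* if the powers take at most $n$ fixed values.

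Periodic patterns are made stationary by a uniform shift. A user at $u$ receives mean power $P_x\|x-u\|^{-\alpha}$ from $x$ and is served by the BS that is strongest on average. All BSs transmit and noise is neglected. Except in Section VI, the fading is iid Rayleigh and there is no shadowing.

### B. The Path Loss Process

As in [1], let $\xi_1(u)\le\xi_2(u)\le\cdots$ be the ordered values of $\|x-u\|^\alpha/P_x$. The interference-to-signal ratio and the success probability given the layout are

$$Z(u)=\sum_{i\ge2}\frac{\xi_1}{\xi_i},\qquad Q_\theta(u)=\prod_{i\ge2}\frac1{1+\theta\xi_1/\xi_i}.$$

The sum converges locally uniformly, so both are continuous in $u$, with $Z=0$ at the BSs. We omit $u$ for the typical user at the origin $o$. The coverage probability is $\mathsf P(\theta)=\mathbb E Q_\theta$, and

$$e^{-\theta Z}\le Q_\theta\le\frac1{1+\theta Z}.\tag{1}$$

Only ratios enter. Hence dilating a layout, or multiplying all its powers by a constant, leaves the laws of $Z$ and $Q_\theta$ unchanged.

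Since $Z+1$ is the total mean power divided by the largest one, *every* BS $x$ satisfies

$$Z(u)\le\frac{\text{mean power at }u\text{ from all BSs other than }x}{\text{mean power at }u\text{ from }x}.\tag{2}$$

### C. The Deployment Gain

For the single-tier PPP, the coverage probability $p(\theta)$ is given by [1], [2]

$$\frac{1-p(\theta)}{p(\theta)}=\delta\theta^\delta\int_0^\theta\frac{z^{-\delta}}{1+z}\,dz\asymp\omega(\theta),\qquad\omega(t)\triangleq\min\{t,t^\delta\}.\tag{3}$$

In particular, $1-p(\theta)\sim\theta\delta/(1-\delta)$ as $\theta\to0$, and $p(\theta)\sim\theta^{-\delta}\operatorname{sinc}\delta$ as $\theta\to\infty$.

**Definition 2 (Deployment gain).** The gain $G(\theta)$ of a layout is defined by $\mathsf P(\theta)=p(\theta/G(\theta))$. The suprema over layouts with $n$ tiers are denoted by $\mathsf P_n^*(\theta)$ and $G_n^*(\theta)$. Those over layouts of range $\Delta$ are denoted by $\mathsf P^*(\theta;\Delta)$ and $G^*(\theta;\Delta)$.

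**Lemma 1.** *Let $g>0$. If $(1-\mathsf P(\theta))/\mathsf P(\theta)\gtrsim\omega(\theta/g)$, then $G(\theta)\lesssim g$. If $(1-\mathsf P(\theta))/\mathsf P(\theta)\lesssim\omega(\theta/g)$, then $G(\theta)\gtrsim g$.*

*Proof.* By (3), $(1-\mathsf P)/\mathsf P\asymp\omega(\theta/G)$. Both claims follow because $\omega(st)\ge s^\delta\omega(t)$ for $s\ge1$. ∎

## III. An Upper Bound for All Layouts

BSs of similar power cannot give a high SIR to a large part of the plane. The next lemma quantifies this.

**Lemma 2.** *For all $\eta>0$ we have $\mathbb P(Z<\eta)\le K\eta^\delta$, where $K=6n$ for $n$ tiers and $K=6e(1+\delta\ln\Delta)$ for range $\Delta$.*

*Proof.* Let $\Phi'$ consist of the BSs with power in a fixed interval whose endpoints have ratio $\rho$, and put $t=(\rho\eta)^{1/\alpha}$. We claim that

$$\mathbb P(Z<\eta,\ \text{the serving BS is in }\Phi')\le6t^2.\tag{4}$$

We may assume $t^2<1/6$. By stationarity, $\Phi'$ is almost surely empty or infinite. For $x\in\Phi'$, let $y$ be a nearest other point of $\Phi'$ and put $d_x=\|x-y\|$. Let $E_x$ be the set of locations served by $x$ at which $Z<\eta$.

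Each $u\in E_x$ satisfies $\|u-x\|<t\|u-y\|$, which defines a disk of radius $td_x/(1-t^2)$. Thus

$$|E_x|\le\frac{4t^2}{(1-t^2)^2}\,|b(x,d_x/2)|\le6t^2\,|b(x,d_x/2)|.$$

For any translation-covariant family of sets $A_x$, stationarity gives $\mathbb E\sum_x\mathbf 1(o\in A_x)=\mathbb E\sum_{x\in[0,1)^2}|A_x|$. Apply this to $E_x$ and to $b(x,d_x/2)$. The latter disks are disjoint, so (4) follows.

For $n$ tiers, sum (4) over the tiers with $\rho=1$. For range $\Delta$, cover the powers by $1+\lfloor\delta\ln\Delta\rfloor$ intervals with $\rho=e^{1/\delta}$. ∎

**Theorem 1 (Upper bound).** *For all $\theta>0$, $G_n^*(\theta)\lesssim n^{\alpha/2}$ and $G^*(\theta;\Delta)\lesssim(1+\ln\Delta)^{\alpha/2}$.*

*Proof.* By Lemma 2, $Z$ stochastically dominates $K^{-1/\delta}Y$, where $Y$ has density $\delta y^{\delta-1}$ on $[0,1]$. Put $t=\theta K^{-1/\delta}$. Then (1) gives $\mathsf P(\theta)\le\mathbb E(1+tY)^{-1}$, and so

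$$1-\mathsf P(\theta)\ge\frac{t}{1+t}\cdot\frac{\delta}{1+\delta},\qquad\mathsf P(\theta)\le\frac{t^{-\delta}}{\operatorname{sinc}\delta}.$$

Hence $(1-\mathsf P)/\mathsf P\gtrsim\omega(t)$, and Lemma 1 applies with $g=K^{\alpha/2}$. ∎

## IV. Selection Across Tiers

### A. General Coverage Expression

Shrink a layout by a factor $\varepsilon$ and multiply its powers by $\varepsilon^\zeta$. The power it delivers to users among its BSs scales as $\varepsilon^{\zeta-\alpha}$. The total power it delivers at a fixed distance scales as $\varepsilon^{\zeta-2}$. For $2<\zeta<\alpha$ it therefore dominates wherever it is deployed and is negligible elsewhere, while its own path loss ratios stay the same.

**Theorem 2 (Selection across tiers).** *Let $\Phi$ and $\Psi$ be layouts with $k$ and $l$ tiers, and let $v$ be the coverage probability of $\Psi$ at $\theta$. Then*

$$\mathsf P^*_{k+l}(\theta)\ge\mathbb E\max\{Q^\Phi_\theta,\,v\}.$$

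*Proof.* Take $\Phi$ and $\Psi$ independent. Fix $\zeta\in(2,\alpha)$ and a number $v'$ with $\mathbb P(Q^\Phi_\theta=v')=0$. Define

$$W=\{u:Q^\Phi_\theta(u)<v'\},\qquad\Psi_\varepsilon=\{(\varepsilon y,\varepsilon^\zeta P_y):y\in\Psi,\ \varepsilon y\in W\}.$$

Then $\Phi\cup\Psi_\varepsilon$ is a layout with $k+l$ tiers. Let $Q^\varepsilon$ be its conditional success probability at $o$. We condition on $\Phi$ and let $\varepsilon\to0$.

Suppose $Q_\theta^\Phi>v'$. By continuity, some disk $b(o,r)$ misses $W$. The expected total power at $o$ from $\Psi_\varepsilon$ is at most $\varepsilon^{\zeta-2}r^{2-\alpha}$ times a constant depending on $\alpha$ and the law of $\Psi$. This tends to zero, so $Q^\varepsilon\to Q^\Phi_\theta$ in probability.

Suppose $Q_\theta^\Phi<v'$. Then some disk $b(o,r)$ lies in $W$, so the image of the strongest BS of $\Psi$ is retained for small $\varepsilon$. Its mean power at $o$ is proportional to $\varepsilon^{\zeta-\alpha}\to\infty$, while the total from $\Phi$ is fixed and finite. It therefore becomes the serving BS, and the ratios contributed by $\Phi$ have a vanishing sum. The ratios contributed by $\Psi_\varepsilon$ are among those of $\Psi$. Hence $\liminf Q^\varepsilon\ge Q^\Psi_\theta$.

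By Fatou's lemma and independence,

$$\liminf_{\varepsilon\to0}\mathbb EQ^\varepsilon\ge\mathbb E\big[Q_\theta^\Phi\,\mathbf 1(Q_\theta^\Phi>v')\big]+v\,\mathbb P(Q_\theta^\Phi<v').$$

The right side is within $|v-v'|$ of $\mathbb E\max\{Q^\Phi_\theta,v\}$. Let $v'\to v$. ∎

**Corollary 1.** *For all $\alpha>2$ and $\theta>0$, some two-tier layout has strictly higher coverage than the triangular lattice.*

*Proof.* Let $\Phi$ and $\Psi$ both be triangular lattices. Then $v<1$, while $Q_\theta^\Phi(u)\to1$ as $u$ approaches a BS. Hence $\mathbb E\max\{Q_\theta^\Phi,v\}>\mathbb EQ_\theta^\Phi$. ∎

### B. The High-Reliability Regime

With Poisson tiers, Theorem 2 yields explicit constants. Let $Z_{\rm P}$ denote $Z$ for the PPP. Its mean is $\delta/(1-\delta)$ [1], [3]. Define

$$V_1=\frac\delta{1-\delta},\qquad V_{n+1}=\mathbb E\min\{Z_{\rm P},V_n\}.$$

**Proposition 1.** *For all $\theta$, $1-\mathsf P^*_n(\theta)\le\theta V_n$. This bound is approached by layouts in which every tier is a PPP with some points removed. Whenever $V_n\le1$,*

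$$V_{n+1}=V_n-\frac{\operatorname{sinc}\delta}{1+\delta}\,V_n^{1+\delta},\tag{5}$$

*and $V_n\sim\big(\frac{1+\delta}{n\delta\operatorname{sinc}\delta}\big)^{\alpha/2}$ as $n\to\infty$.*

*Proof.* By (1), $1-Q_\theta\le\theta Z$. The outage bound follows by induction, applying Theorem 2 with $\Phi$ a PPP and $\Psi$ the layout from the previous step.

Next we recall why $\mathbb P(Z_{\rm P}<\eta)=\eta^\delta\operatorname{sinc}\delta$ for $\eta\le1$, a known fact [16]. After scaling, $\{\xi_i\}$ is a PPP with mean measure $r^\delta$ on $(0,r]$ [1, Lemma 1]. Thus $I=\sum_i\xi_i^{-1}$ has Laplace transform $\exp(-\Gamma(1-\delta)s^\delta)$. At most one BS can exceed $1/\eta$ times the sum of the others. By the Mecke formula, the probability is therefore $\eta^\delta\,\mathbb EI^{-\delta}=\eta^\delta\operatorname{sinc}\delta$.

Now $V_{n+1}=V_n-\int_0^{V_n}\mathbb P(Z_{\rm P}<\eta)\,d\eta$. This gives (5) and shows that $V_n\downarrow0$. Finally, (5) implies $V_{n+1}^{-\delta}-V_n^{-\delta}\to\delta\operatorname{sinc}\delta/(1+\delta)$. ∎

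### C. The High Spectral Efficiency Regime

At high thresholds the contributions of the tiers add up exactly.

**Proposition 2.** *For every $n$, as $\theta\to\infty$,*

$$\mathsf P_n^*(\theta)\sim n\,\mathsf P_1^*(\theta),\qquad G_n^*(\theta)\sim n^{\alpha/2}G_1^*(\theta).$$

*Proof.* A user covered by a BS of some tier remains covered when all other tiers are deleted. Conditioned on being nonempty, that tier is a single-tier layout. The union bound gives $\mathsf P^*_n\le n\mathsf P_1^*$. Moreover, $\mathsf P_1^*(\theta)\asymp\theta^{-\delta}$ for $\theta\ge1$, by (3) and Theorem 1.

Conversely, (1) and Lemma 2 show that every single-tier layout satisfies

$$\mathbb E\min\{Q_\theta,v\}\le\int_0^v\mathbb P\Big(Z<\frac1{\theta s}\Big)ds\le\frac{6\,v^{1-\delta}}{1-\delta}\,\theta^{-\delta}.$$

For $v\le\mathsf P^*_n(\theta)$ this is $o(\theta^{-\delta})$, uniformly over layouts. Since $\max\{Q,v\}=Q+v-\min\{Q,v\}$, Theorem 2 gives

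$$\mathsf P^*_{n+1}\ge\mathsf P_1^*+\mathsf P_n^*-o(\theta^{-\delta}).$$

Induction proves the first claim. The second follows from $p(\theta)\sim\theta^{-\delta}\operatorname{sinc}\delta$. ∎

## V. Tiers and Power Range

### A. A Layout with Bounded Power Steps

Theorem 2 uses an unbounded power ratio between tiers and a layout that depends on $\theta$. Neither is needed for the order of the gain.

**Lemma 3.** *There is an integer $B=B(\alpha)\ge2$ such that for every $n$, some periodic layout with $n$ tiers and range $B^{\alpha(n-1)}$ satisfies*

$$\mathbb EZ\lesssim n^{-\alpha/2},\qquad\mathbb P(Z\le\eta)\gtrsim\min\{1,n\eta^\delta\}\quad\text{for all }\eta>0.$$

*Proof.* See Appendix A. ∎

### B. The Scaling Law

**Theorem 3 (Maximum deployment gain).** *Uniformly in $\theta>0$, $n\ge1$ and $\Delta\ge1$,*

$$G_n^*(\theta)\asymp n^{\alpha/2},\qquad G^*(\theta;\Delta)\asymp(1+\ln\Delta)^{\alpha/2}.$$

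*In each case, one periodic layout attains this order at all thresholds.*

*Proof.* The upper bounds are Theorem 1. For the lower bounds, take the layout of Lemma 3 and put $t=\theta n^{-\alpha/2}$. By (1),

$$1-\mathsf P(\theta)\le\theta\,\mathbb EZ\le Ct,\qquad\mathsf P(\theta)\ge e^{-1}\mathbb P(Z\le1/\theta)\gtrsim\min\{1,t^{-\delta}\}.$$

Use the first bound for $t\le1/(2C)$ and the second otherwise. This gives $(1-\mathsf P)/\mathsf P\lesssim\omega(t)$, so $G(\theta)\gtrsim n^{\alpha/2}$ by Lemma 1. For range $\Delta$, take $n=1+\lfloor\ln\Delta/(\alpha\ln B)\rfloor$. ∎

**Corollary 2 (Spectral efficiency).** *The supremum of $\mathbb E\ln(1+\mathrm{SIR})$ lies within $O(1)$ of $\frac\alpha2\ln n$ for $n$ tiers, and within $O(1)$ of $\frac\alpha2\ln(1+\ln\Delta)$ for range $\Delta$.*

*Proof.* Let $g$ be the order of the gain in Theorem 3, and let $\mathrm{SIR}_{\rm P}$ be the SIR of the PPP. Every layout has an SIR stochastically below $Cg\,\mathrm{SIR}_{\rm P}$, and one layout has an SIR stochastically above $cg\,\mathrm{SIR}_{\rm P}$. By (3), $\mathbb E|\ln\mathrm{SIR}_{\rm P}|<\infty$. ∎

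**Corollary 3.** *Let $J(\Delta)=\limsup_{\theta\to\infty}\theta^\delta\mathsf P^*(\theta;\Delta)$. Then $J(\Delta)/\ln\Delta$ has a finite positive limit as $\Delta\to\infty$.*

*Proof.* Split the BSs by power and use the union bound as in Proposition 2. This gives $J(\Delta_1\Delta_2)\le J(\Delta_1)+J(\Delta_2)$. Since $J$ is finite and nondecreasing, Fekete's lemma gives the limit. It is positive by Theorem 3. ∎

**Remark 1.** The gains above refer to the SIR at a typical location, as in [3], [4]. Cells of different tiers differ greatly in size, so we claim no corresponding gain in throughput per user.

## VI. Equal Powers with Shadowing

The model of [1] allows an essentially arbitrary iid shadowing law. We show that in this generality the grid is not optimal, even with equal powers.

Let each link be unblocked with probability $\nu$ and fully blocked otherwise, independently of the other links. The nearest unblocked BS serves the user. The fading is Nakagami-$m$, that is, the power gain $h$ is gamma distributed with shape $m$ and mean one. Rayleigh fading is the case $m=1$.

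The competitor is a Cox process. Given a uniform phase $\varphi$, it is Poisson with intensity $\lambda(x)/\nu$, where

$$\lambda(x)=1+a\cos(kx_1+\varphi),\qquad|a|<1,$$

and $x_1$ is the first coordinate of $x$. Shadowing is absorbed into the intensity, as in [1]. Hence its coverage probability $p_a(\theta)$ does not depend on $\nu$, and $p_0$ is that of the PPP.

**Lemma 4.** *If $m\alpha>4$, there are $a$, $k$ and $\theta_0$ such that $p_a(\theta)>p_0(\theta)$ for all $\theta\ge\theta_0$.*

*Proof.* See Appendix B. ∎

**Theorem 4.** *Let $m\alpha>4$ and $\theta\ge\theta_0$. For all sufficiently small $\nu$, the Cox layout has strictly higher coverage at $\theta$ than the triangular lattice.*

*Proof.* Scale the lattice to intensity $1/\nu$. Its unblocked points have unit intensity, and they converge in distribution to a PPP as $\nu\to0$, by the Poisson limit theorem. The mean interference from outside $b(o,R)$ equals $2\pi R^{2-\alpha}/(\alpha-2)$ for every $\nu$. The SIR therefore converges in distribution to that of the PPP, which has no atoms. So the coverage of the lattice tends to $p_0(\theta)<p_a(\theta)$. ∎

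The condition $m\alpha>4$ covers Rayleigh fading for $\alpha>4$, and every $\alpha>2$ when $m\ge2$.

## VII. Numerical Values

Proposition 1 gives $\liminf_{\theta\to0}G_n^*(\theta)\ge V_1/V_n$. For $\alpha=4$, recursion (5) reads $V_{n+1}=V_n-\frac4{3\pi}V_n^{3/2}$ with $V_1=1$. Table I lists its first values.

**Table I. Gain of $n$ Poisson tiers with holes as $\theta\to0$ ($\alpha=4$)**

| $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $V_n$ | 1 | 0.576 | 0.390 | 0.287 | 0.222 |
| $V_1/V_n$ (dB) | 0 | 2.40 | 4.09 | 5.42 | 6.54 |

The value reported for the triangular lattice is $\mathbb EZ\approx0.457$, or 3.4 dB [4]. Three Poisson tiers with holes already exceed it. The same tiers without holes would gain nothing [7]. These values are limits of widely separated scales, and we have not optimized the power range needed to approach them.

## VIII. Conclusions

The deployment gain of a heterogeneous network has no finite ceiling. It grows as the $\alpha/2$-th power of the number of tiers, or of the power range in dB, and no stationary layout does better by more than a constant factor. Scale invariance of the path loss ratios makes independent Poisson tiers useless for the SIR. The same invariance turns each tier into a new selection branch once it is confined to the outage region of the coarser ones.

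Shadowing alone can also make the hexagonal grid suboptimal. Its optimality with equal powers and no shadowing is not settled here. By Proposition 2, an answer at high thresholds would determine the exact optimum in that regime for every number of tiers.

## Appendix A: Proof of Lemma 3

**Construction.** Put

$$q=\tfrac1{64},\qquad\beta=2q^{-\alpha},\qquad\gamma=\tfrac1{2\beta}\le q,$$

and choose an integer $B$ with $(B\gamma)^{\alpha-2}\ge2\beta$. In particular $B\ge1/\gamma$. Define

$$s_j=B^{-j},\qquad P_j=\beta^js_j^\alpha,\qquad N_j=n-j+16\alpha,\qquad\tau_j=\sqrt{\alpha/N_j}.$$

The powers decrease in $j$, and $P_1/P_n\le B^{\alpha(n-1)}$. For $1\le j\le n$ we have $\tau_j\le1/4$. For $j<n$ we also have $\tau_j\ge(n-j+16)^{-1/2}\ge q^{n-j}$.

Tier $j$ has power $P_j$. Its point set $\Phi_j$ consists of those $y\in s_j\mathbb Z^2$ for which

$$\|y-x\|>s_i\big(\max\{\tau_i,q^{j-i}\}+2\gamma^{j-i}\big)\quad\text{for all }i<j,\ x\in\Phi_i.\tag{6}$$

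The pattern is periodic under $s_1\mathbb Z^2$, so probabilities are area fractions.

For $y\in s_j\mathbb Z^2$, let $S_y$ be the half-open lattice square of side $s_j$ centered at $y$. For $x\in\Phi_i$ with $i<n$, call $D_x=b(x,\tau_is_i)\subset S_x$ its *protected disk*. Since $s_j\le s_i\gamma^{j-i}$, (6) implies

$$\|u-x\|>s_i\max\{\tau_i,q^{j-i}\}\quad\text{if }u\in S_y,\ y\in\Phi_j,\ x\in\Phi_i,\ i<j.\tag{7}$$

In particular, the protected disks are disjoint.

**Step 1: received powers.** Comparison with an integral gives, for every $u$ and $t\ge1/2$,

$$\sum_{y\in s_j\mathbb Z^2:\ \|y-u\|\ge ts_j}P_j\|y-u\|^{-\alpha}\lesssim\beta^jt^{2-\alpha}.\tag{8}$$

So tier $j$ delivers $O(\beta^j)$ to $u$, apart from the one BS whose square may contain $u$.

Say that $u$ is *$j$-clear* if $\|u-x\|\ge s_iq^{j-i}$ for all $i<j$ and $x\in\Phi_i$. For such $u$, the tiers $i<j$ deliver in total

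$$\lesssim\sum_{i<j}\beta^iq^{-\alpha(j-i)}=\beta^j\sum_{i<j}2^{-(j-i)}\le\beta^j.\tag{9}$$

**Step 2: bounds on $Z$.** There are three cases.

*(a) $u\in D_x$ with $x\in\Phi_i$.* By (7), $u$ is $i$-clear. So the BSs of tiers $1,\dots,i$ other than $x$ deliver $O(\beta^i)$.

By (6), each BS of a tier $j>i$ is at distance at least $s_i\gamma^{j-i}=s_j(B\gamma)^{j-i}$ from $u$. By (8), that tier delivers

$$\lesssim\beta^j(B\gamma)^{-(\alpha-2)(j-i)}\le\beta^i2^{-(j-i)}.$$

Summing over $j$ and using (2), we get

$$Z(u)\lesssim(\|u-x\|/s_i)^\alpha.\tag{10}$$

In the remaining two cases, $u$ lies in no protected disk. It is then $n$-clear, because $\tau_i\ge q^{n-i}$. Let $y\in s_n\mathbb Z^2$ satisfy $u\in S_y$. By (8) and (9), the BSs other than $y$ deliver $O(\beta^n)$.

*(b) $y\in\Phi_n$.* By (2), the bound (10) holds with $x=y$ and $i=n$. In particular $Z(u)\lesssim1$.

*(c) $y\notin\Phi_n$.* Then (6) fails for some $i<n$ and $x\in\Phi_i$, so

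$$\tau_is_i\le\|u-x\|\le s_i(\tau_i+3\gamma^{n-i})\le s_i.$$

This annulus has area at most $6s_i^2\gamma^{n-i}$. The BS $x$ delivers at least $\beta^i$ to $u$, so $Z(u)\lesssim\beta^{n-i}$ by (2).

**Step 3: area fractions.** Let $a_j$ be the area fraction of $\bigcup_{y\in\Phi_j}S_y$, so that $\Phi_j$ has density $a_j/s_j^2$. For $0\le j<n$, let $U_j$ be the fraction outside the protected disks of tiers $1,\dots,j$. Then

$$U_0=1,\qquad U_j=U_{j-1}-\pi\tau_j^2a_j,$$

and $a_j\le U_{j-1}$ by (7). Hence $U_j\ge U_{j-1}/2$.

Consider a point counted in $U_{j-1}$ but not in $a_j$. The center of its tier-$j$ square violates (6). The point therefore lies in an annulus

$$\tau_is_i\le\|u-x\|\le s_i(\tau_i+4q^{j-i})$$

with $i<j$ and $x\in\Phi_i$. This annulus has area at most $8s_i^2q^{j-i}$. Since $a_i\le U_{i-1}\le2^{j-i}U_{j-1}$,

$$a_j\ge U_{j-1}\Big(1-8\sum_{l\ge1}(2q)^l\Big)\ge\tfrac12U_{j-1}.$$

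Consequently, for $1\le j<n$,

$$(1-\pi\tau_j^2)\,U_{j-1}\le U_j\le\big(1-\tfrac\pi2\tau_j^2\big)\,U_{j-1}.\tag{11}$$

Now $\sum_{i=1}^j1/N_i\ge\ln(N_0/N_j)$ and $\pi\alpha/2\ge1+\alpha/2$. Thus $U_j\le(N_j/N_0)^{1+\alpha/2}$. As $N_{j-1}\le2N_j$, we obtain

$$a_j\lesssim(N_j/n)^{1+\alpha/2}\qquad(1\le j\le n).\tag{12}$$

**Step 4: the mean.** Adding the contributions of (a), (b) and (c),

$$\mathbb EZ\lesssim\sum_{i<n}a_i\tau_i^{2+\alpha}+a_n+\sum_{i<n}a_i(\beta\gamma)^{n-i}.$$

By (12), each term of the first sum is $O(n^{-1-\alpha/2})$, and so is $a_n$. Since $\beta\gamma=1/2$, the whole last sum is also $O(n^{-1-\alpha/2})$. Therefore $\mathbb EZ\lesssim n^{-\alpha/2}$.

**Step 5: the lower tail.** For $i\le n/2$ we have $\tau_i^2\le2\alpha/n$. Also $1-z\ge e^{-2z}$ on $[0,1/2]$. So (11) gives $U_j\ge e^{-2\pi\alpha}$ for $j\le n/2$, and hence $\sum_ja_j\gtrsim n$.

Let $r^2\le\alpha/N_0$, so that $r\le\tau_j$ for all $j$. The disks $b(x,rs_j)$ with $x\in\Phi_j$ and $1\le j\le n$ are disjoint, and (10) holds on each of them. Thus

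$$\mathbb P(Z\le Cr^\alpha)\ge\pi r^2\sum_ja_j\gtrsim nr^2.$$

At $r^2=\alpha/N_0$ the right side is bounded below by a positive constant. Monotonicity in $\eta$ now gives $\mathbb P(Z\le\eta)\gtrsim\min\{1,n\eta^\delta\}$ for all $\eta>0$. ∎

## Appendix B: Proof of Lemma 4

Let $I=\sum_xh_x\|x\|^{-\alpha}$, summed over the unblocked BSs, and let $h$ be an independent fading variable. By the Mecke formula,

$$p_a(\theta)=\mathbb E\int\lambda(x)\,\mathbf 1\{\text{no unblocked BS in }b(o,\|x\|)\}\,\mathbf 1\{h\|x\|^{-\alpha}>\theta I\}\,dx.$$

Substitute $x=\theta^{-1/\alpha}z$. The integrand is then at most $2\cdot\mathbf 1\{\|z\|^2<(h/I)^\delta\}$. This is integrable: since $\lambda\ge1-|a|$, $I$ dominates a positive stable variable, so $\mathbb EI^{-\delta}<\infty$. Dominated convergence gives

$$\lim_{\theta\to\infty}\theta^\delta p_a(\theta)=\pi\,\mathbb E[h^\delta]\;\mathbb E[\lambda(o)I^{-\delta}].\tag{13}$$

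Define the radial integrable function

$$f(y)=1-\mathbb Ee^{-h\|y\|^{-\alpha}}=1-\big(1+\|y\|^{-\alpha}/m\big)^{-m}.$$

Write its Fourier transform as $\hat f(z)=F(\|z\|)$, and put $F_0=F(0)\ge|F|$. The Laplace functional of the PPP gives

$$\mathbb E\big[e^{-r^\alpha I}\,\big|\,\varphi\big]=\exp\big(-r^2F_0-ar^2F(kr)\cos\varphi\big).$$

Since $I^{-\delta}=\frac{\alpha}{\Gamma(\delta)}\int_0^\infty re^{-r^\alpha I}dr$, the limit (13) is a positive multiple, independent of $a$, of

$$H(a)=\int_0^\infty re^{-F_0r^2}\,\mathbb E\Big[(1+a\cos\varphi)\,e^{-ar^2F(kr)\cos\varphi}\Big]dr.$$

This function is smooth and even on $(-1,1)$, and

$$H''(0)=\frac12\int_0^\infty r^5F(kr)^2e^{-F_0r^2}dr-\int_0^\infty r^3F(kr)e^{-F_0r^2}dr.\tag{14}$$

For $k\ge1$, the first integral is at least $k^{-6}\int_0^\infty s^5F(s)^2e^{-F_0s^2}ds$, which is a positive multiple of $k^{-6}$.

For the second integral, let $\psi(z)=\|z\|^2e^{-F_0\|z\|^2}$. The integral equals

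$$\frac1{2\pi}\int\psi(z)\hat f(kz)\,dz=\frac1{2\pi}\int f(y)\hat\psi(ky)\,dy=-\frac1{2\pi}\int(1-f(y))\,\hat\psi(ky)\,dy.$$

The last step uses $\int\hat\psi=(2\pi)^2\psi(o)=0$. Now $0\le1-f(y)\le m^m\|y\|^{m\alpha}$, and $\hat\psi$ is a Schwartz function. So the second integral is at most $k^{-2-m\alpha}$ in absolute value, up to a constant depending on $m$ and $\alpha$.

As $m\alpha>4$, (14) is positive for large $k$. Fix such a $k$. Then $H(a)>H(0)$ for small $a\ne0$, and (13) proves the lemma. ∎

## References

[1] X. Zhang and M. Haenggi, "A stochastic geometry analysis of inter-cell interference coordination and intra-cell diversity," *IEEE Trans. Wireless Commun.*, 2014. arXiv:1403.0012.

[2] J. G. Andrews, F. Baccelli, and R. K. Ganti, "A tractable approach to coverage and rate in cellular networks," *IEEE Trans. Commun.*, 2011. arXiv:1009.0516.

[3] M. Haenggi, "The mean interference-to-signal ratio and its key role in cellular and amorphous networks," *IEEE Wireless Commun. Lett.*, 2014. arXiv:1406.2794.

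[4] R. K. Ganti and M. Haenggi, "Asymptotics and approximation of the SIR distribution in general cellular networks," *IEEE Trans. Wireless Commun.*, 2016. arXiv:1505.02310.

[5] J. G. Andrews, A. K. Gupta, and H. S. Dhillon, "A primer on cellular network analysis using stochastic geometry," arXiv:1604.03183.

[6] H. S. Dhillon, R. K. Ganti, F. Baccelli, and J. G. Andrews, "Modeling and analysis of K-tier downlink heterogeneous cellular networks," *IEEE J. Sel. Areas Commun.*, 2012.

[7] G. Nigam, P. Minero, and M. Haenggi, "Coordinated multipoint joint transmission in heterogeneous networks," *IEEE Trans. Commun.*, 2014.

[8] N. Miyoshi and T. Shirai, "A sufficient condition for tail asymptotics of SIR distribution in downlink cellular networks," arXiv:1602.00844.

[9] H. Wei, N. Deng, W. Zhou, and M. Haenggi, "Approximate SIR analysis in general heterogeneous cellular networks," *IEEE Trans. Commun.*, 2016.

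[10] N. Deng, W. Zhou, and M. Haenggi, "Heterogeneous cellular network models with dependence," *IEEE J. Sel. Areas Commun.*, 2015.

[11] T. Moscibroda and R. Wattenhofer, "The complexity of connectivity in wireless networks," in *Proc. IEEE INFOCOM*, 2006.

[12] C. Avin, Z. Lotker, and Y.-A. Pignolet, "On the power of uniform power: Capacity of wireless networks with bounded resources," in *Proc. ESA*, 2009.

[13] L. Moser, "On a problem of Cayley," *Scripta Math.*, 1956.

[14] B. Błaszczyszyn, M. K. Karray, and H. P. Keeler, "Using Poisson processes to model lattice cellular networks," in *Proc. IEEE INFOCOM*, 2013.

[15] B. Błaszczyszyn and D. Yogeshwaran, "Directionally convex ordering of random measures, shot noise fields, and some applications to wireless communications," *Adv. Appl. Probab.*, 2009.

[16] H. P. Keeler, B. Błaszczyszyn, and M. K. Karray, "SINR-based k-coverage probability in cellular networks with arbitrary shadowing," in *Proc. IEEE ISIT*, 2013.
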